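\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\Box$\medskip}
\newenvironment{procedure}[1]
 {\begin{center}\begin{minipage}{\linewidth}\hrule\smallskip
  \noindent #1\smallskip\hrule\begin{enumerate}\setlength{\itemsep}{0pt}}
 {\end{enumerate}\hrule\end{minipage}\end{center}}

\begin{document}
\title{Unfolding Orthogonal Polyhedra with Refinement\\ Depending Only on the Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To \emph{unfold} a polyhedron is to cut its surface and lay it out as one planar
piece with no overlapping interior points. Orthogonal polyhedra were known to
unfold when their genus is at most two, using a grid refinement linear in the
number $n$ of vertices. We prove that every orthogonal polyhedron, of any genus
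$g$, can be unfolded, and that $O((g+1)^2)$ cutting planes between consecutive
vertex planes suffice, whatever the value of $n$. In particular, genus zero
requires only constant refinement. The planes are evenly spaced for polycubes,
but not in general. With even spacing we obtain refinement $O(n^2)$ for every
genus.
\end{abstract}

\section{Introduction}

Two questions were left open when Damian, Flatland and O'Rourke showed that
orthogonal polyhedra of genus zero unfold~\cite{DFO07}: (1)~Does a constant
amount of refinement suffice? (2)~Can orthogonal polyhedra of every genus be
unfolded? Here the \emph{grid planes} are the axis-perpendicular planes through
the vertices. A $k\times k$ \emph{refinement} adds planes that divide each gap
between consecutive parallel grid planes into $k$ parts, and cuts may follow any
of these planes. As in~\cite{DFO07}, the unfolded piece may touch itself along
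its boundary. This paper answers both questions affirmatively.

The epsilon-unfolding of~\cite{DFO07} needs $k=2^{\Theta(n)}$ in the worst case.
Damian, Demaine and Flatland reduced this to $O(n^2)$~\cite{DDF14}, and Chang and
Yen to $O(n)$~\cite{CY15}. Damian, Demaine, Flatland and O'Rourke extended the
linear bound to genus at most two~\cite{DDFO17}, which is the strongest general
result we know of. Constant refinement has been achieved for special shapes,
among them orthostacks~\cite{BDD98}, Manhattan towers~\cite{DFO08},
orthogrids~\cite{DDF13}, polycube trees~\cite{DF18}, and some classes of
arbitrary genus~\cite{HCY19}.

Our algorithm achieves $k=O((g+1)^2)$ for all orthogonal polyhedra of genus $g$.
The refinement is therefore constant for each fixed genus, and no strip is
thinner than $1/k$ times the smallest gap. As the definition in~\cite{DDF14}
permits, the $k$ parts of a gap need not be equal: we make the four parts at each
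end as thin as those of the smallest gap. For polycubes all parts are equal. If
equal parts are required for an arbitrary polyhedron, a simpler version of the
algorithm achieves $k=O(n^2)$ in every genus.

We take from~\cite{DFO07} the plan of winding a spiral around bands and hanging
the remaining faces from it. Routing strands side by side to a root and joining
them there in nested fashion is due to Chang and Yen~\cite{CY15}, and a graph on
rims appears in~\cite{DDFO17}. Section~\ref{sec:core} uses the standard
description of a Dehn twist by parallel copies of a curve~\cite[Ch.~3]{FM12}. The
main new ingredient is a way to branch the spiral at negatively curved vertices,
which removes the need to retrace it.

\subsection{Definitions}

Let $O$ be an orthogonal polyhedron with axis-parallel edges, whose surface $S$
is a connected $2$-manifold of genus $g$. The grid planes divide $S$ into
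rectangular \emph{cells}, which meet at grid edges and grid vertices. The
$z$-direction is vertical, and $Y_0,Y_1,\dots$ are the grid planes perpendicular
to the $y$-axis, from front to back. Left and right always refer to a traveler on
the outside of $S$.

A \emph{face cell} is a cell lying in some $Y_i$. The other cells between two
consecutive planes $Y_i$ and $Y_{i+1}$ form disjoint cylinders, called
\emph{bands}. A band is bounded by two simple closed curves, its \emph{rims}.
Protrusions and dents need not be distinguished.

A \emph{beam} is a maximal vertical stack of face cells. Its bottom and top
edges, the \emph{floor} and \emph{ceiling}, lie on rims. A \emph{joint} is a grid
edge shared by two rims. Beams and joints are called \emph{links}. Each link
joins two rims, which for a beam may be the same rim. The \emph{fibers} of a band
are its $y$-parallel segments, those of a beam are its vertical segments, and
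those of a joint are its points.

A \emph{plate} is a maximal set of rims connected through links. Let $G$ be the
multigraph with a node for each plate and an arc for each band, joining the
plates of its two rims.

\begin{lemma}\label{lem:graph}
The bands are connected to one another through beams and horizontal joints. The
graph $G$ is connected, and at most $g$ of its arcs lie outside a spanning tree.
\end{lemma}
\begin{proof}
The vertical grid edges form disjoint arcs, so removing them leaves $S$
connected. A path across a $y$-parallel grid edge stays in its band. A path
across an $x$-parallel one enters, continues along or leaves a beam, or else
crosses a horizontal joint. This proves connectivity. Now remove the middle
circle of each band outside a spanning tree of $G$. The surface remains
connected, so there are at most $g$ such circles.
\end{proof}

Let $\beta_0$ be a beam in $Y_0$ of smallest $x$-coordinate. Only bands behind
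$Y_0$ have rims in that plane, so the side of $\beta_0$ with smaller $x$ is an
arc of one rim $r_0$, which contains both the floor and the ceiling of $\beta_0$.
We call $r_0$, its band $b_0$ and its plate the \emph{root} rim, band and plate.

\subsection{Overview}

The algorithm draws one simple closed curve $\xi$ that winds around every band.
It begins with a curve crossing all bands that lie on cycles of $G$. This is the
only stage whose cost depends on $g$. Each remaining band is crossed by just two
or four strands. To reach new bands we cut $\xi$ and lead its two loose ends away
side by side. One end has to make a U-turn, and we cancel that turn by taking it
around nearby vertices of total angle excess $\pi$. The curve is then thickened
to a chain of pieces that unfold into consecutive vertical slabs of the plane,
and the rest of $S$ is attached within those slabs.

\section{Unfolding Genus-Zero Polyhedra}\label{sec:zero}

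Most of the construction is already needed in genus zero, where $G$ is a tree, so
we treat that case first. None of the lemmas in this section depends on the
genus.

\subsection{Spiral Paths}

The curve $\xi$ consists of runs, hops and bypasses. Bypasses are defined in
Section~\ref{sec:keys}. A \emph{run} lies in one band, always advances around it
in the same direction, and ends on rims. An end of a run is \emph{right-handed}
if the band lies to the right of the direction in which the run sets out along
the rim, and \emph{left-handed} otherwise. A run from one rim to the other has
the same handedness at both ends. A \emph{hop} is a fiber of a link that joins
two run ends of equal handedness. Equivalently, the two runs leave the hop in
opposite directions.

The \emph{collar} of a rim is the adjacent third of its band. Given $s$ ends of
equal handedness on a rim, we \emph{coil} the rim by extending them across the
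collar as $s$ parallel helices of one full turn. The rim is then \emph{visited}.

Suppose both rims of a band have coils with the same size and handedness. Any
bijection between their strands that preserves cyclic order can be realized in
the middle third by disjoint helices, each making between one and three turns.
To see this, lift the bijection to the universal cover, choose the least
displacement between one and two turns, and draw straight segments. We call this
\emph{connecting} the band.

A band with only one visited rim is \emph{pending}. Its coil will have two or
four strands, and we record a noncrossing \emph{pairing} of their loose ends. The
pairing says how the unexplored part of $S$ must eventually join them. We
maintain the following invariant.
\begin{itemize}
\item[(I)] The arcs drawn so far do not cross, and they form a single closed
curve when loose ends are joined according to the pairings. Every visited rim is
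joined by a hop to a visited rim, possibly itself.
\end{itemize}

\subsection{Seams and Keys}\label{sec:keys}

Let $\kappa(v)$ be the number of cells at a grid vertex $v$, minus four. The
angle of $S$ at $v$ is $2\pi+\kappa(v)\pi/2$. The cells at $v$ form a cycle
through at most six edges, so $\kappa(v)\le2$. At most one rim from each side of
the plane $Y_i$ passes through $v$, and each contributes two cells. This gives
the following types of vertices incident to a face cell.
\begin{center}
\begin{tabular}{lclr}
type & rims & face cells & $\kappa$\\ \hline
interior & 0 & four & 0\\
convex & 1 & one & $-1$\\
straight & 1 & two, sharing an edge & 0\\
reflex & 1 & three & 1\\
fork & 2 & one & 1\\
tee & 2 & two, sharing an edge & 2\\
pinch & 2 & two, diagonally opposite & 2
\end{tabular}
\end{center}
Two face cells sharing an edge are either \emph{side by side} or \emph{stacked}.
One joint ends at each fork or tee, and none at the other types. At a pinch,
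either both rims turn or both go straight. In the latter case the pinch is a
\emph{crossing}.

A \emph{seam} $\sigma$ is a maximal vertical segment formed by grid edges that
bound face cells. Its two ends are convex vertices, forks, or straight vertices
or tees with side-by-side cells. A small loop on $S$ around $\sigma$ alternately
crosses a link and follows a rim. We call these links the \emph{ports} of
$\sigma$, and the pieces of rim between them its \emph{corners}. The \emph{side}
of a port is its intersection with $\sigma$, a segment for a beam and a point for
a joint. A corner is also a segment or a point of $\sigma$. Point corners occur
only at crossings and at the ends of $\sigma$. Several corners may belong to one
rim.

Suppose $\sigma$ has at least three ports. We \emph{discard} one port at each end
of $\sigma$:
\begin{itemize}\setlength{\itemsep}{0pt}
\item at a convex vertex, the beam;
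\item at a straight vertex, the shorter beam, with ties broken arbitrarily;
\item at a fork or tee, the joint.
\end{itemize}
The other ports are \emph{usable}. A point corner between two usable ports must
thus be a crossing.

Each usable port has a \emph{key}. If an endpoint of its side has $\kappa=2$, the
key is that endpoint, the upper one if both qualify. Otherwise each endpoint
contributes one vertex to the key. A reflex vertex or fork contributes itself. A
straight vertex contributes the far endpoint of the side of the beam discarded
there.

\begin{lemma}\label{lem:keys}
A key is either an endpoint of the side with $\kappa=2$, or two distinct vertices
of the side with $\kappa=1$. Any two keys are equal or disjoint, and each key
belongs to at most two ports.
\end{lemma}
\begin{proof}
A usable joint ends at a stacked tee. No beam side ends there, so that tee is the
key of the joint alone. Exactly two beam sides end at a pinch or a side-by-side
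tee, and exactly one at a reflex vertex or fork.

It remains to consider a vertex $w$ contributed by a straight endpoint. Two face
cells lie side by side at $w$, and the discarded beam stops there. If the usable
beam also stopped, then $w$ would be a tee or a straight vertex. A tee would have
been taken as the key, and a straight vertex would leave $\sigma$ with only two
ports. Hence $w$ is reflex and interior to the side of the usable beam, and the
only other port containing it is discarded. A reflex vertex has only one
side-by-side pair of face cells, so both endpoints cannot contribute the same
$w$.
\end{proof}

Let $\delta$ be at most one tenth of the smallest gap; its value is fixed in
Section~\ref{sec:thicken}. Consider a usable port whose side has endpoints $p$
and $q$, with $p=q$ for a joint. Follow its two rims from $p$ and $q$ for a
distance $4\delta$, heading away from the link. These two \emph{tails}, together
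with $pq$, form a path $Q$. Orient $Q$ so that the two bands and the link lie on
its right. The \emph{bypass} of the port is a copy of $Q$ pushed slightly to the
right. It joins two runs that continue in the directions of its tails.

If both beams at a crossing receive bypasses, we will drop their tails on the
horizontal rim and \emph{fuse} them. The result is one bypass, whose path follows
$\sigma$ straight through the crossing.

\subsection{Recursive Structure}\label{sec:rec}

We first spread $\xi$ around one seam, then through a plate, and then from one
plate to the next. Hops are always kept more than $4\delta$ from the ends of
their links. A corner is called visited when its rim is.

\begin{lemma}\label{lem:seam}
Suppose a seam $\sigma$ has no bypass yet, has an unvisited corner, and has a
port with both corners visited. Then $\xi$ can be extended, preserving {\rm(I)},
so that all corners of $\sigma$ are visited. Each new coil has two or four
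strands, the bypasses used have distinct keys, and each port gains at most three
hops.
\end{lemma}
\begin{proof}
Number the corners $c_0,\dots,c_{d-1}$ cyclically so that $c_0$ and $c_1$ are
visited. Then $d\ge3$. Let $e_i$ be the port between $c_i$ and $c_{i+1}$, with
indices taken modulo $d$.

\emph{Choosing paths of rims.} Let $c_{i+1},\dots,c_j$ be the first maximal
sequence of unvisited corners. Their rims form a walk through the ports
$e_{i+1},\dots,e_{j-1}$. Extract from it a path of distinct rims leading from the
rim of $c_{i+1}$ to the rim of $c_j$. Mark these rims as visited, and repeat
until no unvisited corner remains. Each path has three \emph{options}, namely the
ports $e_{i-1}$, $e_i$ and $e_j$.

\emph{Choosing ports.} The ports $e_i$ and $e_j$ have one visited corner before
their path is marked, and two afterwards. They are therefore different for
different paths. Also, $i\ge1$ increases from each path to the next. So any $m$
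paths have at least $2m+1$ distinct options: their $2m$ ports $e_i,e_j$, and the
port $e_{i-1}$ of the earliest one. At most two options are discarded. By
Lemma~\ref{lem:keys}, the remaining $2m-1$ have at least $m$ distinct keys.
Hall's marriage theorem now assigns a usable option to every path so that all
their keys differ.

\emph{Cutting the curve.} Erase the marks and treat the paths in their original
order. Each new hop is placed in the half of its link nearer to $\sigma$, and
nearer to $\sigma$ than all earlier hops. Let $e$ be the port assigned to the
current path. Its \emph{source} is the visited corner $c_{i-1}$, $c_i$ or
$c_{j+1}$, according as $e$ is $e_{i-1}$, $e_i$ or $e_j$. Its other corner is the
\emph{target}.

Draw a hop and the bypass in $e$. Consider the stretch of the source rim from
this hop to the end of the tail. A coil crosses every fiber of its collar, so the
run nearest to the rim changes only where some run ends. By our placement of
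hops, no run ends along the stretch and nothing has been deleted there, with one
exception treated next. Delete the part of the nearest run over the stretch. Join
one resulting end to the hop and the other to the bypass.

The exception occurs when the source is a point whose other port already has a
bypass. The source is then a crossing, and the nearest run starts at the tail of
that earlier bypass. Delete the run from there to the new hop, join its remainder
to the hop, and fuse the two bypasses. The other port of the \emph{target} has an
unvisited corner, and hence no bypass yet. So two bypasses meeting at a crossing
are always fused.

The strand entering the hop is heading toward $\sigma$, and it continues toward
$\sigma$ on the target rim. It thus travels in the same direction as the strand
leaving the bypass. We have obtained two adjacent ends of equal handedness on the
target rim. If $e=e_{i-1}$, extend them as two nested runs along $c_i$, nearer to
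the rim than all other runs, and let them hop across $e_i$ side by side. No run
ends in the way. In every case the two ends are now on an end rim of the path.

\emph{Following the path.} Traverse the path from that rim. At each rim except
the last, draw two adjacent hops through the port leading to the next rim, with
the same handedness as the incoming ends. Coil the four ends. Pair each incoming
strand with an outgoing one, which is possible without crossing because the
incoming strands are adjacent. At the last rim, coil the two incoming ends and
pair them with each other.

The deleted piece of $\xi$ has been replaced by a single arc, so (I) holds. A
port is assigned at most once, gaining one hop. It gains a pair of adjacent hops
at most once, since both its corners are visited afterwards.
\end{proof}

\begin{lemma}\label{lem:plate}
If a plate has a visited rim, repeated use of Lemma~\ref{lem:seam} visits all of
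its rims.
\end{lemma}
\begin{proof}
If some rim of the plate is unvisited, then a visited rim $r$ has a link to an
unvisited one. By (I), $r$ also has a link to a visited rim. So there are two
consecutive links along $r$, one of each kind. Consecutive links are either
consecutive ports of a seam, or joints meeting at a vertex with no face cell. In
the second case they lead to the same rim, so the first case applies. This seam
has not been treated before, because it has an unvisited corner. Hence
Lemma~\ref{lem:seam} applies to it.
\end{proof}

Now let $b$ be a pending band with $s\in\{2,4\}$ strands, whose other rim $r$
lies in a plate with no visited rim. The following procedure preserves (I). All
ends in Steps 1 and 2 receive the handedness of the coil of $b$.

\begin{procedure}{EXTEND($b$)}
\item Choose any link at $r$. If it leads to a rim $r'\ne r$, draw $s$ hops in
it and coil both rims. Connect $b$, and carry its pairing along the strands to
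$r'$.
\item If instead the link is a beam from $r$ to itself, draw $s/2$ hops in it and
coil $r$. Connect $b$ so that the hops realize its pairing.
\item Visit the rest of the plate of $r$ (Lemma~\ref{lem:plate}).
\item Call EXTEND on each band made pending in Steps 1--3.
\end{procedure}

In Step 1, parallel hops preserve or reverse cyclic order, so the new pairing is
noncrossing. In Step 2, $r$ traverses the floor and ceiling in opposite
directions, so the hops pair its ends without crossing. Four points on a circle
have just two noncrossing pairings, and these differ by a cyclic shift. The
required connection therefore exists.

\subsection{Thickening $\xi$}\label{sec:thicken}

Suppose $\xi$ is complete, so that every band is connected. Let $L\ge4$ bound the
number of strands in a coil and the number of hops in a link. Coils and middle
thirds cross a band fiber at most $5L$ times. The nested runs of
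Lemma~\ref{lem:seam} add at most two crossings per rim, since each corner is
passed at most once.

Let $k$ be a sufficiently large constant multiple of $L$, and let $\delta$ be
$1/k$ times the smallest gap. Divide each gap into four \emph{thin} parts of
width $\delta$ at each end and $k-8$ equal \emph{thick} parts between them. This
divides the cells into \emph{subcells} whose sides are at least $\delta$. A
\emph{file} is a line of subcells along the fibers of a band or beam. A
\emph{row} is a line of subcells perpendicular to the fibers.

\paragraph{Runs and hops.}
In each band cell, reserve the first and last thick files for runs ending at
tails, $L$ files for hops, and $5L+4$ consecutive files for changing rows. Slide
the hops of each link into their reserved files without changing their order,
adjusting the collars and redrawing the middle thirds accordingly.

Between two successive row-changing zones of a band, the runs form $O(L)$
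disjoint arcs transverse to the fibers. Their front-to-back relation extends to a
linear order. Give each arc its own thick row in this order. Within a
row-changing zone, move the runs to their new rows, using one file for each.
First move those going toward the front, frontmost first, and then those going
toward the back, rearmost first. No two runs collide. A run that ends follows its
reserved file to the rim, and a hop continues along that file through its link.

Apart from bypasses, $\xi$ is now a chain of \emph{steps}. A step is an interval
of subcells along a file, which $\xi$ enters on one side and leaves on the other.
A hop is a single step passing through its link. Runs use only thick rows in the
thin files, and cross those files without changing rows.

\paragraph{Bypasses.}
We replace each bypass by a \emph{strip} that passes its key vertices on the left
of $Q$ and all other vertices on the right. The strip has two kinds of parts.
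\begin{itemize}
\item The \emph{lane} consists of the subcells along the right of $Q$, to a width
of $2\delta$. It includes the $2\delta\times2\delta$ square at each non-key
endpoint of the side. It is interrupted from $2\delta$ before each key vertex
until $2\delta$ after it.
\item The \emph{loop} at a key vertex $v$ bridges this interruption on the left
of $Q$. It has width $\delta$, and extends from $3\delta$ before $v$, around $v$,
to $3\delta$ after it.
\end{itemize}
A subcell claimed by both a loop and another strip's lane is given to the loop.

\begin{lemma}\label{lem:strip}
The strips are connected and have no subcells in common. Each unfolds without
overlap into a vertical slab of the plane, with its two ends on opposite
boundaries of the slab.
\end{lemma}
\begin{proof}
Two lanes could overlap only at a point corner between bypassed ports, and such
bypasses have been fused. Loops are disjoint because keys are. Suppose the path
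of a second bypass contains a key vertex $v$. Then $v$ is not a fork, where only
one port is usable, nor a crossing, where the two would be fused. So $v$ is
reflex, a tee, or a pinch at which both rims turn. In each case the two paths use
the same two edges at $v$, with their lanes on opposite sides. The loop therefore
takes only the inner half of the other lane's width, and that lane stays
connected.

To unfold a strip, develop $Q$ using its left angle at key vertices and its right
angle elsewhere. The two angles sum to $2\pi+\kappa\pi/2$, which gives the
following turns.
\begin{center}
\begin{tabular}{lccc}
vertex of $Q$ & right angle & left angle & turn\\ \hline
endpoint of side, not key & $3\pi/2$ & & left\\
inner vertex, not key & $\pi$ & & none\\
endpoint of side, key, $\kappa=1$ & $3\pi/2$ & $\pi$ & none\\
endpoint of side, key, $\kappa=2$ & $3\pi/2$ & $3\pi/2$ & right\\
inner vertex, key, $\kappa=1$ & $\pi$ & $3\pi/2$ & right\\
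key of a joint, or fused crossing & $2\pi$ & $\pi$ & none
\end{tabular}
\end{center}
Let the first tail head east. For a joint, $Q$ is straight. For a key of two
vertices, $Q$ goes north from $p$ to the first, east to the second, and south to
$q$; either vertical leg may be absent. For a beam keyed at an endpoint with
$\kappa=2$, the side $pq$ becomes a single vertical leg.

In a fused bypass, each fused crossing is the key of the beam below it. The top
beam has a different key, although its lower endpoint has $\kappa=2$, so its key
is its upper endpoint. Again we get a single vertical leg.

In all cases the last tail heads east. The segments between the tails have length
at least $10\delta$, and the strip stays within $2\delta$ of the developed path.
At each turn it passes on the outside, and at a right turn the interruption keeps
the two parts of the lane from overlapping. So the strip does not overlap itself.
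The tails have length $4\delta$, so the strip lies between the vertical lines
through its ends.
\end{proof}

Open the closed chain between two steps and lay it out from west to east, with
files vertical. A strip traversed in reverse is simply rotated by $\pi$. The
steps and strips then occupy consecutive vertical slabs with disjoint interiors,
and successive ones are attached along segments.

\subsection{Attaching Front and Back Faces}\label{sec:attach}

\begin{lemma}\label{lem:unfold}
A complete curve $\xi$ with parameter $L$ yields an unfolding of $O$ with
$k=O(L)$. If $\xi$ has no bypass, the gaps may be divided evenly.
\end{lemma}
\begin{proof}
We attach all unused subcells within the existing slabs.

In any file of a band, the subcells belonging to strips form initial segments at
the rims. The file also contains a step, because the helices in the middle third
make at least one turn. Each maximal interval of unused subcells is thus adjacent
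to a step in its file. Attach it directly above or below that step.

A thick file of a beam contains no part of a strip. Unless it is a hop, attach it
at its floor, as a continuation of the band file there. It remains in the slab of
the nearest step in that band file.

The remaining subcells lie in the four thin files at either side of a beam. Call
the unused part of four such files a \emph{block}. In each row, the strips take
at most three subcells, forming an initial segment from the seam. The fourth file
is therefore intact, and the block is connected. We attach it rigidly at one end
of this file.

Suppose first that no tail lies along the floor next to the block. In the band at
the floor, the fourth thin file is free of strips. The nearest run crosses all
four thin files in one row, so its steps there occupy four consecutive slabs.
Attach the block to the interval hanging from this run in the fourth file. The
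block stays within those four slabs. It and the band subcells on that side of the
run have the same relative positions as when the beam and band cell are opened
flat along the floor. Hence they do not overlap.

If a tail does lie there, the lower endpoint $v$ of the beam's side is a point
corner, and the other port at this corner is bypassed. Joints at the ends of a
seam are discarded, so there are two cases.

If $v$ is straight, our beam is the one discarded at $v$. As in
Lemma~\ref{lem:keys}, its upper endpoint is reflex or a side-by-side tee. The
corner there is accordingly a segment, or is adjacent to a discarded joint. So no
tail lies along the ceiling, and we attach the block there in the same way.

If $v$ is a crossing, it is the upper endpoint of the bypassed beam, and hence
its key. Attach the block to the last $\delta$ of the tail. In the layout of
Lemma~\ref{lem:strip}, the block stands above this tail, within the slab of the
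strip. The vertical leg descends from $v$, so the only part of the strip above
the tail is the loop, whose subcells are not in the block. A strip receives at
most one block in this way, since only its upper end can.

Every subcell is now placed without overlap and attached along a segment to the
chain, directly or through other subcells. The widths of the parts were used only
for strips, which proves the last statement.
\end{proof}

The following procedure summarizes the algorithm for genus zero. Because $G$ is a
tree, each pending band leads to a plate with no visited rim, and every plate is
reached.

\begin{procedure}{UNFOLD-GENUS-ZERO($O$)}
\item Draw one hop in $\beta_0$, coil $r_0$, and pair the two loose ends.
\item Visit the rest of the root plate (Lemma~\ref{lem:plate}).
\item Call EXTEND on each pending band.
\item Thicken $\xi$ and attach the remaining subcells
(Sections~\ref{sec:thicken} and~\ref{sec:attach}).
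\end{procedure}

\section{Unfolding All Orthogonal Polyhedra}

When $G$ has cycles, a band may be reached from both of its rims, and the two
coils need not agree in size or handedness. We avoid this by first drawing a
closed curve across all bands on cycles. It uses only hops and right-handed
coils.

\subsection{Routing to the Root}

Write $\bar r$ for the other rim of the band of $r$. Define a directed multigraph
$D$ on the rims as follows. For each horizontal grid edge of a rim $r$, let $r'$
be the rim at the other end of its link, and add an arc from $r$ to
$\overline{r'}$. This arc represents a hop followed by the crossing of a band.

\begin{lemma}\label{lem:reach}
The graph $D$ is strongly connected.
\end{lemma}
\begin{proof}
The out-degree of $r$ is the number of its horizontal edges, and its in-degree is
the corresponding number for $\bar r$. These are equal, so every weak component
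of $D$ is strongly connected. The map $r\mapsto\bar r$ sends arcs to reversed
arcs, and hence permutes the components. It fixes the component of $r_0$, because
$\beta_0$ gives an arc from $r_0$ to $\bar r_0$. That component is therefore
closed under crossing a band, and consequently under crossing a beam or
horizontal joint. By Lemma~\ref{lem:graph} it contains every rim.
\end{proof}

For each $r\ne r_0$, fix the first arc of a shortest path in $D$ from $r$ to
$r_0$. Following these arcs defines the \emph{route} of $r$, which repeats no
rim. For a band $b$, let $W(b)$ be the set of bands having a rim on the route of
either rim of $b$. This is a connected subgraph of $G$ containing $b$ and the
root plate.

\begin{lemma}\label{lem:marks}
Let $H$ be a connected subgraph of $G$ containing the root plate and all cycles,
with $\ell$ leaves other than the root. There is a set $M$ of at most
$4\ell+6g+1$ bands, including $b_0$, such that $W=\bigcup_{b\in M}W(b)$ contains
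$H$.
\end{lemma}
\begin{proof}
Split $H$ into paths, possibly closed, at the root and at all nodes of degree
other than two. Suppose there are $V$ such nodes and $E\ge1$ paths. Then
$E\le V-1+g$ by Lemma~\ref{lem:graph}, and $2E\ge1+\ell+3(V-\ell-1)$. Hence
$E\le2\ell+3g$.

Let $a_1,\dots,a_m$ be the bands of one path. Since $G$ is $H$ with trees
attached, each $W(a_i)$ contains all of $a_1,\dots,a_i$ or all of
$a_i,\dots,a_m$. Take the largest $i$ for which the first alternative holds, or
$i=0$ if there is none. Put $a_i$ and $a_{i+1}$ in $M$, whichever exist. Their
sets $W(\cdot)$ cover the path. Finally add $b_0$.
\end{proof}

\subsection{Computing the Core Spiral}\label{sec:core}

\begin{lemma}\label{lem:core}
There is a single closed curve of hops and right-handed runs that crosses exactly
the bands of $W$. It has $O(|M|^2)$ strands in each coil and $O(|M|^2)$ hops in
each link.
\end{lemma}
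\begin{proof}
We first construct disjoint closed curves that all cross $b_0$, and then merge
them.

Start a route at both rims of every band in $M$. Let $t(r)\le2|M|$ be the number
of these routes containing $r$. For $r\ne r_0$, draw $t(r)$ adjacent hops in the
link of its chosen arc. Call their ends on $r$ \emph{exits} and their other ends
\emph{entries}. We have $t(r_0)=2|M|$. Draw $|M|$ hops in $\beta_0$, at smaller
$x$ than all its other hops, and call all their ends exits of $r_0$. On every rim
the exits are then consecutive.

Consider a band of $W$ with rims $r$ and $\bar r$. Let $\eta=1$ if it belongs to
$M$, and $\eta=0$ otherwise. A route containing $r$ either starts there or has
just hopped to $\bar r$. So $\bar r$ has $t(r)-\eta$ entries, and likewise $r$
has $t(\bar r)-\eta$. Reading both rims in the same direction around the band,
from suitable starting points, we find three groups on each:
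\begin{center}
\begin{tabular}{llll}
on $r$: & $\eta$ exits, & $t(r)-\eta$ exits, & $t(\bar r)-\eta$ entries;\\
on $\bar r$: & $\eta$ exits, & $t(r)-\eta$ entries, & $t(\bar r)-\eta$ exits.
\end{tabular}
\end{center}
Coil both rims right-handedly and connect the band by matching these groups in
order. Every entry is then joined to an exit. The result is a family of disjoint
closed curves, with at most $4|M|$ crossings of any band and $5|M|$ hops in any
link. Each curve contains an exit. Followed from that exit, it advances along a
route until it reaches $r_0$. Thus every curve crosses $b_0$.

Let $P_1,\dots,P_N$ be the crossings of $b_0$, in cyclic order from left to right
for a traveler moving away from $r_0$. If a curve $c$ has $m_c$ of these
crossings, replace it by $m_c$ parallel copies. This multiplies the bounds above
by at most $4|M|$. Now reconnect $b_0$ with its bijection shifted by one place,
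so that a traveler crossing in either direction moves to the next strand on the
right. (The result is the image of the middle circle of $b_0$ under Dehn twists
about the curves $c$.)

Cutting at $b_0$ divides the copies into $\sum_c m_c^2$ pieces. Start just beyond
$P_j$, moving away from $r_0$ on the leftmost copy of the curve $c$ through
$P_j$. The next $m_c-1$ crossings of $b_0$ move us across the copies of $c$ to
the rightmost one. The following crossing is at $P_j$ again, in the original
direction, and it moves us to the leftmost copy at $P_{j+1}$. So we first return
to our starting piece after $N$ such rounds. By then we have traversed
$\sum_c m_c^2$ pieces, which is all of them. The copies therefore form one closed
curve.
\end{proof}

\subsection{Unfolding Algorithm}

The curve of Lemma~\ref{lem:core} satisfies (I) and leaves no band pending. Since
$W$ is connected and contains all cycles of $G$, the rest of $G$ consists of
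trees attached to $W$. Each band made pending from now on thus leads to a plate
with no visited rim, as EXTEND requires, and every band is eventually connected.

\begin{procedure}{UNFOLD($O$)}
\item Obtain $H$ from $G$ by repeatedly deleting leaves other than the root.
\item Choose $M$ (Lemma~\ref{lem:marks}) and draw the core spiral
(Lemma~\ref{lem:core}).
\item Visit the rest of each plate that has a visited rim
(Lemma~\ref{lem:plate}).
\item Call EXTEND on each pending band.
\item Thicken $\xi$ and attach the remaining subcells
(Sections~\ref{sec:thicken} and~\ref{sec:attach}).
\end{procedure}

\section{Worst Case}

In Step 1 we have $\ell=0$, so $|M|\le6g+1$. The core spiral then has
$O((g+1)^2)$ strands in each coil and hops in each link. Every later coil has at
most four strands. A link gains at most four hops when its plate is entered, and
at most three from the seam at each of its two ends. Thus $L=O((g+1)^2)$, and
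Lemma~\ref{lem:unfold} applies.

The construction is unchanged if extra planes are counted among the grid planes.
For a polycube we may take all planes of the unit lattice. Then $\delta=1/k$, and
all parts are equal. We have proved the following.

\begin{theorem}\label{thm:main}
Every orthogonal polyhedron of genus $g$ has an unfolding in a $k\times k$
refinement with $k=O((g+1)^2)$, independently of its number of vertices. Every
subcell has sides at least $1/k$ times the smallest gap. For a polycube, the
refinement may be taken to divide each unit square into $k\times k$ equal
squares.
\end{theorem}

Bypasses can be avoided altogether, at the price of a larger core.

\begin{theorem}\label{thm:even}
Every orthogonal polyhedron with $n$ vertices, of any genus, has an unfolding in
an evenly spaced $k\times k$ refinement with $k=O(n^2)$.
\end{theorem}
\begin{proof}
Take $H=G$, so that the core spiral crosses every band. A leaf of $G$ is a plate
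with a single rim. This rim has no joints, so it turns only at convex vertices,
reflex vertices and pinches. These have $\kappa\ne0$ and are therefore vertices
of $O$. Each lies on at most two rims, so $\ell=O(n)$. The Gauss--Bonnet formula
gives $8(g-1)=\sum_v\kappa(v)\le2n$. Hence $|M|=O(n)$ and $L=O(n^2)$. There are
no bypasses, so Lemma~\ref{lem:unfold} allows even spacing.
\end{proof}

\section{Conclusion}

Orthogonal polyhedra of every genus unfold, with a refinement that depends on the
genus alone. We have not obtained one constant that works for all genera. The
dependence on $g$ enters only through the core spiral, so a cheaper way to cross
the cycles of $G$ would improve Theorem~\ref{thm:main} directly.

We have also not shown that constant refinement suffices with even spacing for
polyhedra of arbitrary proportions. A loop can step backward by its own width,
and our layout absorbs this only because all thin parts have the same width.
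Under that stricter requirement, the linear bounds of~\cite{CY15,DDFO17} remain
better than Theorem~\ref{thm:even} for genus at most two.

Finally, the construction always uses some refinement, and it does not decide
whether the grid planes alone suffice.

\end{document}
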